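\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,bm,hyperref}

\renewcommand\k{{\bm{k}}}
\newcommand\p{{\bm{p}}}
\newcommand\q{{\bm{q}}}
\renewcommand\r{{\bm{r}}}
\newcommand\kF{k_\mathrm{F}}
\newcommand\EF{E_\mathrm{F}}
\newcommand\Eg{E_\mathrm{g}}
\newcommand\TF{T_\mathrm{F}}
\newcommand\TK{T_\mathrm{K}}
\newcommand\Ni{N_\mathrm{imp}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle#1|}
\DeclareMathOperator\artanh{artanh}

\begin{document}

\title{Stable SU(3) orbital Kondo effect with a Pauli-blocked core}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trapped atom near a confinement-induced $p$-wave resonance with a
spinless Fermi sea has been predicted to show the SU(3) orbital Kondo
effect, with $\TK\propto\exp[-\pi/(3a_p\kF^3)]$.  We identify an
obstruction to this effect, remove it, and complete the formula for
$\TK$.  The $p$-orbital dimer relaxes at a rate with the same density
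dependence as its hybridization width.  For a heavy impurity their ratio
is $2/(3\pi)$, so that relaxation is exponentially faster than Kondo
screening.  A second, identical impurity atom supplies a filled core that
closes the decay channel by the Pauli principle.  For a narrow Feshbach
resonance, an exact bound shows that the impurity then remains in the
Kondo manifold at all times.  Larger cores give a stable SU($2\ell+1$)
Kondo effect for every $\ell$.  We determine $\TK$ including its
prefactor, both at arbitrary density for a narrow resonance and in closed
form for a dilute gas.  The dilute result contains the cube root of the
exchange coupling and depends on $s$-wave scattering lengths that are
absent from the earlier theory.
\end{abstract}

\maketitle

\subsection{Introduction}
A localized degree of freedom that is exchanged with a Fermi sea becomes
screened below the Kondo temperature
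$\TK$~\cite{Kondo:1964,Hewson:1993}.  The exchanged quantum number may be
a spin or an orbital index~\cite{Cox:1998}.  In either case $\TK$ is
exponentially small at weak coupling, and the impurity must live longer
than $1/\TK$ for screening to develop.

Ultracold atoms offer several routes to this
physics~\cite{Gorshkov:2010,Bauer:2013,Nakagawa:2015,Zhang:2016}, and the
underlying spin exchange has been observed~\cite{Ono:2021}.  A
particularly economical route is due to Nishida~\cite{Nishida:2013}.  One
trapped atom $B$ binds a spinless fermion $A$ into a dimer in the $p$
orbital of the trap, close to a confinement-induced
resonance~\cite{Nishida:2010}.  The three orbitals then act as an SU(3)
moment with $\TK\propto\TF\exp[-\pi/(3a_p\kF^3)]$, where $a_p$ is the
scattering volume.  Reference~\cite{Nishida:2016} extended this exponent
to higher partial waves and computed a conductance in the noncrossing
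approximation.  Two questions remained.  First, the dimer can fall into
the $s$ orbital.  This decay was noted in Ref.~\cite{Nishida:2013} as a
possible probe, but its rate was not compared with $\TK$.  Second, the
only analytic information beyond the leading exponent is, to our
knowledge, a variational estimate~\cite{Nishida:2013}.

In this Letter, we address both questions for the Hamiltonian
\begin{align}\label{eq:H}
 H &= \int_\k\xi_\k\,\psi_A^\dagger(\k)\psi_A(\k)
 + \int\!d\r\,\Psi_B^\dagger h_B\Psi_B \notag\\
 &\quad + \int\!d\r\,\Phi^\dagger(h_M+\nu_0-\EF)\Phi + W, \notag\\
 W &= g\int\!d\r\,\bigl(\Phi^\dagger\Psi_B\Psi_A+\mathrm{H.c.}\bigr).
\end{align}
Here $\Phi$ annihilates a closed-channel molecule of mass $M=m_A+m_B$,
while $h_B=-\nabla^2/2m_B+V(r)$ and $h_M=-\nabla^2/2M+V(r)$ contain an
isotropic trap.  Only $A$ momenta below a cutoff $\Lambda$ enter $W$.
With $m_r=m_Am_B/M$ and $\nu_0=\nu+g^2\int_\k^\Lambda2m_r/k^2$, this
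describes an $s$-wave Feshbach resonance with range parameter
$R^*=\pi/(m_rg)^2$ and scattering length
$a=-1/(2m_rR^*\nu)$~\cite{Petrov:2004}.  The number $\Ni$ of $B$ atoms
plus molecules is conserved.  The scheme of Ref.~\cite{Nishida:2013} has
$\Ni=1$ and $R^*\to0$.

We first show that relaxation preempts the Kondo effect in that scheme.
We then show that for $\Ni=2$ and a narrow resonance the decay channel is
closed, so that Kondo screening occurs in the true ground state.  Finally
we obtain $\TK$ with its prefactor in Eqs.~(\ref{eq:main}) and
(\ref{eq:dense}).  Throughout, $\hbar=k_\mathrm{B}=1$,
$\int_\k=\int d\k/(2\pi)^3$, $\epsilon_\k=k^2/2m_A$,
$\xi_\k=\epsilon_\k-\EF$, and $n_A=\kF^3/6\pi^2$.

\subsection{Few-body relaxation and closed cores}
Near an $\ell$th partial-wave resonance, the impurity has a nondegenerate
state $\ket0$ and $N=2\ell+1$ states $\ket\mu$ that contain one more $A$
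atom.  They are described by the infinite-$U$ Anderson model
\begin{align}\label{eq:anderson}
 H_\mathrm{eff} &= \sum_\mu\int\!d\xi\,\xi\,c_\mu^\dagger(\xi)c_\mu(\xi)
 + \varepsilon\sum_\mu\ket\mu\bra\mu \notag\\
 &\quad + \sum_\mu\int\!d\xi\sqrt{\rho(\xi)}
 \bigl[c_\mu^\dagger(\xi)\ket0\bra\mu+\mathrm{H.c.}\bigr],
\end{align}
with hybridization width $\Delta=\pi\rho(0)$.  For $\ell=1$ and a dilute
gas, its parameters follow from scattering data.  Let the $p$-wave
amplitude of an $A$ atom on $\ket0$ be
$-k^2/(1/a_p+|r_p|k^2/2+ik^3)$.  Let $a_0$ and $a_1$ be the $s$-wave
scattering lengths on $\ket0$ and $\ket\mu$.  Then
\begin{align}\label{eq:matching}
 \rho(\xi_\k) &= \frac{k^3}{\pi m_A|r_p|}, &
 \varepsilon &= -(1-y)\EF+\delta, \notag\\
 y &= -\frac2{a_p|r_p|\kF^2}, &
 \delta &= \frac{2\pi n_A}{m_A}(a_1-a_0).
\end{align}
Indeed, once power divergences are absorbed into $a_p$ and $r_p$, the
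inverse propagator of $\ket\mu$ in the vacuum is
$\epsilon_\k-y\EF+ik^3/(m_A|r_p|)$, which reproduces the amplitude.  The
shift $\delta$ is the difference of the mean-field energies of the two
impurity states.  Setting $\delta=0$ gives the two-channel Hamiltonian of
Ref.~\cite{Nishida:2013}.  However, $\delta$ and $\Delta$ are both of
order $\kF^3$, so $\delta$ must be kept.

For $\Ni=1$, the length $a_1$ is complex.  A slow atom arriving in the
$s$ wave can knock the dimer into the $s$ orbital and leave in the $p$
wave with the released energy.  This is the usual damping of a trapped
particle by a Fermi sea~\cite{Griessner:2005}.  Its rate
$\gamma=-2\,\mathrm{Im}\,\delta$ obeys
\begin{align}\label{eq:ratio}
 \frac\gamma\Delta = \frac2{3\pi}\,|r_p\,\mathrm{Im}\,a_1|,
\end{align}
which does not decrease when the gas is diluted.

The ratio can be evaluated for $R^*=0$, $m_B\gg m_A$, and a harmonic trap
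of frequency $\omega$.  In the frame of the impurity~\cite{Lee:1953}, the
fermions see a static point scatterer with a bound state at
$-\kappa^2/2m_A$, where $\kappa=1/a$.  The resonance lies at
$\kappa^2=2m_A\omega$.  To leading order in $m_A/m_B$, the fermions
couple to the oscillator momentum $\bm P$ through
$-\bm P\cdot\sum_i\p_i/m_B$.  Since $p$ waves are free, a transition
between an $s$-wave state $\psi$ and a plane wave $\q$ has the squared
matrix element $(\omega/2m_B)q_\mu^2|\tilde\psi(\q)|^2$.  The bound state
has $\tilde\psi=\sqrt{8\pi\kappa}/(q^2+\kappa^2)$.  The zero-energy
scattering state $1-a/r$ has $\tilde\psi=-4\pi a/q^2$ for $q\neq0$.  For
$\kF\ll\kappa$, the golden rule thus gives
\begin{align}
 \Delta &= \pi\!\int_\q\delta(\xi_\q)\frac{\omega q_\mu^2}{2m_B}
 \frac{8\pi}{\kappa^3}
 = \frac23\frac{m_A}{m_B}\frac{\kF^3}{\kappa^3}\,\omega, \\
 \gamma &= 2\pi n_A\!\int_\q\delta(\epsilon_\q-\omega)
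 \frac{\omega q_\mu^2}{2m_B}\frac{16\pi^2a^2}{q^4}
 = \frac2{3\pi}\Delta. \label{eq:gamma}
\end{align}
In the Kondo regime, $\TK/\Delta$ is exponentially small and the impurity
is almost always a dimer.  It therefore decays long before it is
screened.  By Eq.~(\ref{eq:ratio}), the same holds at any mass ratio
unless $\mathrm{Im}\,a_1$ vanishes accidentally.  Higher partial waves
are worse, because $\Delta\propto\kF^{2\ell+1}$ whereas
$\gamma\propto\kF^3$.  A narrow resonance makes $\gamma/\Delta=O(g^2)$ in
a dilute gas, but this only opens a window that is logarithmic in $g$.

Our remedy is to fill the orbitals into which the dimer would fall.
Filled shells are known to protect $p$-band fermions in optical
lattices~\cite{Zhao:2008,Mamaev:2021}.  Here the shell is filled by
molecules, and the conservation of $\Ni$ also supplies the infinite $U$.
Let $B$ be bosonic, so that the molecules are identical fermions.  Select
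a shell of $h_M$ with angular momentum $\ell$ that is not degenerate with
any other shell.  We call the $K$ orbitals below it the core and load
\begin{align}\label{eq:load}
 \Ni = K+1
\end{align}
impurity atoms.  The lowest $p$ shell of a harmonic trap has $K=1$, so
two atoms suffice.

Denote the orbitals of $h_B$ by $u_n$, with energies $e_n$ measured from
the lowest one.  Denote those of $h_M$ by $\chi_\alpha$, with energies
$\eta_\alpha$ measured from the selected shell.  Let $\varepsilon_0$ be
the bare cost of turning a $B$ atom in $u_0$ and an $A$ atom on the Fermi
surface into a molecule in that shell.  Up to a constant, the impurity
energy without $W$ is
\begin{align}
 \sum_ne_nN_n+\sum_\alpha(\eta_\alpha+\varepsilon_0)N_\alpha,
\end{align}
where $N_n$ and $N_\alpha$ are occupation numbers.  The state $\ket0$ is
now a full core plus a $B$ atom in $u_0$.  The state $\ket\mu$ is a full
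core plus a molecule in $\chi_\mu$.  We take their energies to be $0$ and
$\varepsilon_0$.

Let $\Eg$ be the smallest nonzero value among the $e_n$ and
$|\eta_\alpha|$, and suppose that $|\varepsilon_0|<\Eg$.  Any other
configuration is of one of two types.  In the first, the core is full and
the last impurity occupies a higher orbital.  In the second, the core has
$h\geq1$ holes and at most $h+1$ molecules lie outside it, so the energy
is at least $h(\Eg-\varepsilon_0)+(h+1)\min(0,\varepsilon_0)$.  Both
types lie at least $\Eg-|\varepsilon_0|$ above $\min(0,\varepsilon_0)$.
The $N+1$ states of Eq.~(\ref{eq:anderson}) are thus the lowest ones, and
both relaxation and double occupancy of the shell cost energy.  If $B$ is
fermionic, the molecules are bosons, and the same argument applies with
the roles of atoms and molecules exchanged.  For example, two fermionic
$B$ atoms form an $sp$ triplet, which hybridizes with an atom and a
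molecule in their $s$ orbitals.

This protection survives the coupling to the Fermi sea.  The cutoff
fermion field has the norm $(\Lambda^3/6\pi^2)^{1/2}$.  The
Cauchy-Schwarz inequality then bounds $|\langle W\rangle|$ by $2g$ times
this norm times the geometric mean of the average numbers of $B$ atoms
and molecules.  Hence
\begin{align}
 \|W\|\leq w\equiv g\Ni(\Lambda^3/6\pi^2)^{1/2}.
\end{align}
Shift $H$ so that $H_0=H-W$ has zero ground-state energy, and let $Q$
project onto impurity configurations other than $\ket0$ and $\ket\mu$.
The gap implies $\|Q\Psi\|\leq\|H_0\Psi\|/(\Eg-|\varepsilon_0|)$.  Start
from the Fermi sea and any superposition of $\ket0$ and $\ket\mu$, so
that $\|H_0\Psi(0)\|\leq|\varepsilon_0|$.  Because $\|H\Psi(t)\|$ is
conserved, $\|H_0\Psi(t)\|\leq|\varepsilon_0|+2w$.  The probability of
having left the Kondo manifold therefore satisfies
\begin{align}\label{eq:bound}
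 \|Q\Psi(t)\|^2\leq
 \left(\frac{|\varepsilon_0|+2w}{\Eg-|\varepsilon_0|}\right)^2
 \quad\text{for all }t.
\end{align}
The ground state of $H$ obeys the same bound, since its energy is at most
$w$ in magnitude.  Equation~(\ref{eq:bound}) holds for any volume, mass
ratio, and density with $\kF<\Lambda$.  At fixed $\Lambda$, its
right-hand side is $O(g^2)$ for $|\varepsilon_0|\lesssim w$.

\subsection{Many-body physics and the Kondo temperature}
A prefactor is meaningful only once $\TK$ is defined by an observable.
We use the response at zero temperature: small shifts $b_\mu$ of the
states $\ket\mu$ with $\sum_\mu b_\mu=0$, produced for instance by a trap
anisotropy, lower the energy by $\sum_\mu b_\mu^2/(2N\TK)$.

We need one known result.  Consider the Coqblin-Schrieffer
model~\cite{Coqblin:1969} with a flat band $|\xi|<D$ and the interaction
$J\sum_{\mu\mu'}\int d\xi\,d\xi'\,
c_\mu^\dagger(\xi)c_{\mu'}(\xi')\ket{\mu'}\bra\mu$.  Its ground state is
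a screened singlet, and for $J\to0^+$~\cite{Rasul:1984,Hewson:1993},
\begin{align}\label{eq:CS}
 \TK = e^{1/N}\,\Gamma(1+\tfrac1N)\,D\,(NJ)^{1/N}e^{-1/(NJ)}.
\end{align}
This is Wilson's high-temperature scale,
$(2\pi)^{-1}e^{1+C-1/(2N)}D(NJ)^{1/N}e^{-1/(NJ)}$, divided by the Wilson
number $e^{1+C-3/(2N)}/[2\pi\Gamma(1+1/N)]$, where $C$ is Euler's
constant.

To use it, we take $-\varepsilon\gg\Delta$ in Eq.~(\ref{eq:anderson}) and
eliminate $\ket0$ together with all fermions at $|\xi|>D$, where
$\TK\ll D\ll|\varepsilon|$.  Second order gives
$J=\rho(0)/|\varepsilon|$~\cite{Schrieffer:1966}, but the exponent in
Eq.~(\ref{eq:CS}) requires fourth order.  There the four vertices
alternate between emission and absorption.  Two of them carry the
external fermions and the other two are contracted, which leaves three
possibilities.

(i) Contracting the first two or the last two dresses $\ket\mu$ with
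$\Sigma(E)=-\int_{\xi>0}d\xi\,\rho(\xi)/(\xi-E)$.  This shifts the level
by $\Sigma(\varepsilon)$ and multiplies $J$ by $1+\Sigma'(\varepsilon)$.

(ii) Contracting the middle two lowers the intermediate state $\ket0$ by
$N\int_{\xi<-D}d\xi\,\rho(\xi)/|\xi|$.

(iii) Contracting the first and the last leaves the impurity orbital
unchanged.  This is potential scattering and does not affect $J$ at this
order.

Combining (i) and (ii), we obtain
\begin{align}\label{eq:J}
 \frac{\rho(0)}J &= |\varepsilon| + \int_{\xi>0}\!d\xi
 \left[\frac{\rho(\xi)}{\xi+|\varepsilon|}
 +\frac{|\varepsilon|\rho(\xi)}{(\xi+|\varepsilon|)^2}\right] \notag\\
 &\quad - N\int_{\xi<-D}\!d\xi\,\frac{\rho(\xi)}{|\xi|}.
\end{align}
The omitted terms change $1/J$ by $O(J)$.  Here and below, error
estimates ignore logarithms.  As a check, a flat band of half-width
$D_0\gg|\varepsilon|$ turns Eqs.~(\ref{eq:CS}) and (\ref{eq:J}) into
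\begin{align}\label{eq:flat}
 \TK = \Gamma(1+\tfrac1N)\,D_0\left(\frac{N\Delta}{\pi D_0}\right)^{1/N}
 e^{\pi\varepsilon/(N\Delta)},
\end{align}
which is the known scale of the infinite-$U$ Anderson
model~\cite{Rasul:1984,Hewson:1993}.

We first treat a dilute gas near a stable $p$-wave resonance, taking
$\kF\to0$ at fixed $y<1$.  Insert Eq.~(\ref{eq:matching}) into
Eq.~(\ref{eq:J}) and put $x=k/\kF$.  The first integral becomes
$2\rho(0)[\sigma+(1-y)\sigma']$, where
\begin{align}\label{eq:sigma}
 \sigma(y) = \int_1^\infty\!\frac{x^4\,dx}{x^2-y}
 = -\frac13-y+y^{3/2}\artanh\sqrt y.
\end{align}
Power divergences are dropped here, as they were in the matching to $a_p$
and $r_p$.  Differentiation gives
$\frac23[\sigma+(1-y)\sigma']=F(y)-\frac89$ with
\begin{align}\label{eq:F}
 F(y) = \frac y3+\left(1-\frac y3\right)\sqrt y\,\artanh\sqrt y.
\end{align}
For $y<0$, one reads $\sqrt y\artanh\sqrt y$ as
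$-\sqrt{|y|}\arctan\sqrt{|y|}$.  The second integral in Eq.~(\ref{eq:J})
equals $\rho(0)[\ln(4\EF/D)-8/3]$.  Finally,
\begin{align}
 \frac{|\varepsilon|}{3\rho(0)} = \frac\pi{3a_p\kF^3}
 +\frac{\pi|r_p|}{6\kF}-\frac{|r_p|(a_1-a_0)}9.
\end{align}
The scale $D$ cancels in Eq.~(\ref{eq:CS}), and we arrive at
\begin{align}\label{eq:main}
 \TK &= c\,\TF\left[\frac{6\kF}{\pi|r_p|(1-y)}\right]^{1/3}
 \exp\biggl[-\frac\pi{3a_p\kF^3} \notag\\
 &\qquad -\frac{\pi|r_p|}{6\kF}+\frac{|r_p|(a_1-a_0)}9-F(y)\biggr],
\end{align}
where $c=4\,\Gamma(4/3)\,e^{-13/9}\approx0.843$.

No other few-body parameter contributes in this limit.  To see this, let
$R$ be the length scale of the nonresonant few-body parameters and
$s=\kF R$.  Then $J\sim s$, so only corrections to $J$ of relative order
$s$ survive in $\ln\TK$.  We have kept those from the loops and from
$\delta$.  The $k^4$ term of the effective-range expansion, the
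second-order $s$-wave shift, and the orthogonality catastrophe caused by
$a_1\neq a_0$ are all of relative order $s^2$.  Contact terms involving
$p$ or $d$ waves have a dimensionless strength of at most $s^3$.  Some of
them break SU(3), but rotational symmetry prevents them from splitting
the triplet.  In one-loop scaling, no such coupling grows faster than a
shift of $J$ itself, so they change $\ln\TK$ by $O(s^3/J^2)$.  The
relative error of Eq.~(\ref{eq:main}) is therefore $O(s)$ at fixed $y$.
For large negative $y$ it is $O(sy^2)$, and near $y=1$ it is $O(J)$.

With $a_1=a_0$, Eq.~(\ref{eq:main}) is the Kondo temperature of the
two-channel Hamiltonian of Ref.~\cite{Nishida:2013}.  The variational
estimate given there contains the first two terms of the exponent, but
neither the cube root nor $F$.  These are not small corrections.  In the
regime $y\ll-1$ of that work, the prefactor is
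$c\,\TF(3a_p\kF^3/\pi)^{1/3}$, and $-F\simeq\pi|y|^{3/2}/6$ is large.
Equation~(\ref{eq:main}) also covers the resonance point $y=0$ and the
range $0<y<1$, where $a_p<0$ and $\TK$ is highest.  For $a_1=a_0$,
$|r_p|=20\kF$, and $y=0.6$, $0.65$, $0.7$, it gives $\TK/\TF\approx0.0034$,
$0.0056$, $0.0091$.  The noncrossing values of Ref.~\cite{Nishida:2016},
defined through the conductance, are $0.0072$, $0.012$, $0.019$.  The
ratio is nearly constant, as expected for two definitions of one scale.

For fermionic $B$, the triplet absorbs an $A$ atom to become the singlet.
A particle-hole transformation restores Eq.~(\ref{eq:anderson}) with
$\xi\to-\xi$.  The parameters $a_p$ and $r_p$ now describe the channel of
zero total angular momentum, whose width is $3\Delta$.  Thus $\rho$ is
one third of its value in Eq.~(\ref{eq:matching}),
$\varepsilon=-(y-1)\EF+\delta$, and the Kondo regime is $y>1$.  The
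function $\sigma$ becomes $\int_0^1dx\,x^4/(y-x^2)$, which replaces
$\artanh\sqrt y$ by $\artanh(1/\sqrt y)$ in Eqs.~(\ref{eq:sigma}) and
(\ref{eq:F}).  The logarithmic integral is unchanged.  With this $F$,
\begin{align}\label{eq:fermion}
 \TK &= c\,\TF\left[\frac{2\kF}{\pi|r_p|(y-1)}\right]^{1/3}
 \exp\biggl[\frac\pi{a_p\kF^3} \notag\\
 &\qquad +\frac{\pi|r_p|}{2\kF}+\frac{|r_p|(a_1-a_0)}3-F(y)\biggr].
\end{align}

For a narrow resonance, we can dispense with diluteness and work directly
from Eq.~(\ref{eq:H}) for any $\ell$.  We take bosonic $B$ and define
$f_{\alpha n}(\k)=\int d\r\,\chi_\alpha^*u_ne^{i\k\cdot\r}$.  Following
Haldane~\cite{Haldane:1978}, we eliminate the gapped configurations and
all fermions with $|\xi|>D_0$, where
$\Delta,|\varepsilon|\ll D_0\ll\EF,\Eg$.  The result is
Eq.~(\ref{eq:anderson}) with a flat band and
\begin{align}\label{eq:width}
 \Delta = \pi g^2\int_\k|f_{\mu0}(\k)|^2\,\delta(\xi_\k).
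\end{align}

Three virtual processes shift the level at order $g^2$.  In $\ket\mu$,
the valence molecule can dissociate.  In $\ket0$, the $B$ atom can
capture a fermion into any orbital outside the core.  In both states, a
core molecule can dissociate.  The last contribution cancels in the
energy difference, except that dissociation into $u_0$ is Bose enhanced
by a factor of two in $\ket0$.  In this order, the three terms are
\begin{align}\label{eq:level}
 \varepsilon = \varepsilon_0
 &- g^2\sum_n\int_{k>\kF}\frac{|f_{\mu n}(\k)|^2}{e_n+\xi_\k} \notag\\
 &+ g^2\sum_{\alpha\notin\mathrm{core}}\int_{k<\kF}
 \frac{|f_{\alpha0}(\k)|^2}{\eta_\alpha-\xi_\k} \notag\\
 &+ g^2\sum_{\alpha\in\mathrm{core}}\int_{k>\kF}
 \frac{|f_{\alpha0}(\k)|^2}{\xi_\k-\eta_\alpha}.
\end{align}
The window $|\xi_\k|<D_0$ is omitted from the terms with $e_n=0$ or
$\eta_\alpha=0$.  All denominators are positive at any density, which
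expresses the absence of decay.  At large $k$, the angular average of the
first sum is $2m_r/k^2+O(k^{-4})$.  Its divergence cancels the one in
$\nu_0$, so Eq.~(\ref{eq:level}) has a limit as $\Lambda\to\infty$.

The window terms give
$d\varepsilon/d\ln D_0=-(N-1)\Delta/\pi$.  Hence
$\varepsilon^*=\varepsilon+(N-1)(\Delta/\pi)\ln(\pi D_0/N\Delta)$ is
independent of $D_0$, and Eq.~(\ref{eq:flat}) becomes
\begin{align}\label{eq:dense}
 \TK = \Gamma(1+\tfrac1N)\,\frac{N\Delta}\pi\,
 \exp\!\left(\frac{\pi\varepsilon^*}{N\Delta}\right).
\end{align}
The elimination also generates rotationally invariant scattering terms of
strength $O(g^2)$, which change $\ln\TK$ by $O(g^2/J^2)$ as before.  The
other errors are $O(J)$, $O(|\varepsilon|/D_0)$, and
$O[D_0/\min(\EF,\Eg)]$.  All of them vanish as $g\to0$ with
$g^2\ll-\varepsilon\ll g$, in units set by the trap.
Equations~(\ref{eq:width})--(\ref{eq:dense}) thus give the asymptotically
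exact $\TK$ for any $\ell$, mass ratio, and density in terms of $a$,
$R^*$, and the trap orbitals.  The reduction also holds for
$|\varepsilon|\lesssim\Delta$, so the Bethe-ansatz solution of the
Anderson model~\cite{Schlottmann:1989} describes the whole crossover
through mixed valence.

These expressions also fix the few-body parameters in
Eq.~(\ref{eq:main}).  Consider two bosons in a harmonic trap with atomic
and molecular frequencies $\omega_B$ and $\omega_M$, and put
\begin{align}
 t = \frac{\omega_B-\omega_M}{\omega_B+\omega_M}, \qquad
 \frac{\omega_M}{\omega_B} = \sqrt{\frac{m_B}M}.
\end{align}
For small $k$, $f_{\mu0}=ik_\mu d$, and a Gaussian integral gives
$m_Ad^2=2t(1-t^2)^{3/2}/\omega_M$.  Comparing Eq.~(\ref{eq:width}) with
Eq.~(\ref{eq:matching}), we find $|r_p|=6\pi/(m_Agd)^2$.  The term of
Eq.~(\ref{eq:level}) linear in the density, taken at $\k=0$, gives
$a_1-a_0=m_Ag^2X/2\pi$ with
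\begin{align}
 X = \sum_{e_n\neq0}\frac{|f_{\mu n}(0)|^2}{e_n}
 +\sum_{\eta_\alpha\neq0}\frac{|f_{\alpha0}(0)|^2}{\eta_\alpha}.
\end{align}
The nodeless orbital of angular momentum $L$ in one oscillator has the
squared overlap $(1-t^2)^{L+3/2}(L+\frac32)_j\,t^{2j}/j!$ with the $j$th
radial orbital of the other, where $(\cdot)_j$ is the rising factorial.
The first sum has $L=1$ and $e_n=(2j+1)\omega_B$.  The second has $L=0$
and $\eta_\alpha=(2j-1)\omega_M$.  Both are integrals of binomial series,
and
\begin{align}
 X = (1-t^2)\left[\frac{1-2t^2/3}{\omega_B}
 +\frac{2t^2-1}{\omega_M}\right].
\end{align}
The product needed in Eq.~(\ref{eq:main}) is $3X/(m_Ad^2)$, that is,
\begin{align}\label{eq:product}
 |r_p|(a_1-a_0) = \frac{4t^2+2t-3}{(1+t)\sqrt{1-t^2}}+O(g^2).
\end{align}
It depends only on the mass ratio and remains finite however narrow the
resonance is.  For heavy impurities it multiplies $\TK$ by $e^{-1/3}$.

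\subsection{Concluding remarks}
We have shown that the orbital Kondo effect of a single trapped atom is
cut off by a relaxation rate comparable to $\Delta$, and that one
additional atom removes this obstruction near a narrow resonance.  The
Kondo temperature is then known with its prefactor.  Species-selective
tweezers~\cite{Hewitt:2024} are a natural setting for the scheme.  The
transport protocol of Ref.~\cite{Nishida:2016} carries over, since it
relies only on Eq.~(\ref{eq:anderson}).

The results have different ranges of validity.
Equation~(\ref{eq:bound}) is an exact inequality at fixed cutoff, whereas
the formulas for $\TK$ are asymptotic results of perturbation theory and
scaling combined with Eq.~(\ref{eq:CS}).  Equations~(\ref{eq:main}) and
(\ref{eq:fermion}) hold for a Feshbach resonance of any width, provided
that the singlet and triplet are the lowest impurity states.  We have
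established this ordering only for narrow resonances.  Collisional decay
into deeply bound molecular states lies outside Eq.~(\ref{eq:H}), as it
lies outside the earlier model, and must be assessed for each mixture.
Whether the ordering persists for broad resonances is a few-body question
worth settling, because it would allow higher Kondo temperatures.

\end{document}
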